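\documentclass[aps,pra,10pt,twocolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Complex-time geometry of parameter trajectories for state transfer and quantum sensing in noisy non-Hermitian two-level systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow parameter loops near an exceptional point (EP) can convert every input into an eigenstate that depends on the direction of traversal. Both the Stokes phenomenon and weak noise affect this conversion, and their competition has so far been treated perturbatively or for special loops. Here, we solve it in the slow limit for generic trigonometric loops of any degree, with white noise of amplitude $e^{-aT}$, where $T$ is the period. We prove, to all orders in the noise, that one variational formula in complex time gives the growth rate and the output state. Chirality can switch on and off arbitrarily often as $a$ varies at fixed winding number. For sinusoidal loops we obtain the phase diagram in terms of two integrals. Encircling loops are chiral for every $a>0$, whereas loops that avoid the EP are symmetric only below an explicit size and an exponentially small noise level. The latter loops also have an exponentially large susceptibility to a timed signal, while their response to static parameter drifts is at most linear in $T$.
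\end{abstract}

\keywords{Exceptional points; Chiral state transfer; Noise; Quantum sensing}
\maketitle

\section{Introduction}

Exceptional points (EPs) are the parameter values at which a non-Hermitian (NH) Hamiltonian ceases to be diagonalizable. Their branch-point structure has consequences for dynamics and for sensing~\cite{Heiss,Wiersig}. The best known dynamical effect is chiral state transfer, in which the direction of a slow loop decides the final eigenstate~\cite{Uzdin,Berry,Doppler,Xu}.

Which loops are chiral is therefore a basic design question. From simulations of three sinusoidal trajectories, Wu \emph{et al.}~\cite{Wu} concluded that the winding number $\nu$ of the energy splitting decides it. They associate $\nu=0$ with robust symmetric transfer and $\nu=\pm1/2$ with chiral transfer, and they recommend approaching the EP for sensing. It is known, however, that chirality can occur without encirclement~\cite{Hassan,Nasari}. It also depends on the starting point~\cite{Zhang} and on the speed~\cite{Nye}.

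Two mechanisms are responsible. One is the Stokes phenomenon, which has been studied through solvable models~\cite{Berry,Gong}, complex-time contours~\cite{Chong} and delayed loss of stability~\cite{Neishtadt,Milburn}. The other is noise, which is known to shorten such delays~\cite{Berglund}. Kumar, Gefen, and Snizhko~\cite{Kumar} argued from perturbation theory that noise selects the level that grows fastest at the end of the loop. Pappas \emph{et al.}~\cite{Pappas} derived critical periods for circular loops from a linearized equation and small-radius expansions. Wang~\cite{Wang} found a boundary $\ln(1/\varepsilon)\propto T$ between clean and noisy behavior, where $\varepsilon$ is the noise amplitude, and explained it to first order in $\varepsilon$. To our knowledge, no proved rule covers general loops with both mechanisms present.

This work provides such a rule, and it has three aims. (1) To determine the growth rate and the output of a generic loop for each ratio $a=T^{-1}\ln(1/\varepsilon)>0$. (2) To derive the slow-limit phase diagram of sinusoidal loops of the type used in Ref.~\cite{Wu}. (3) To find the exact exponent of the eigenstate-based susceptibility. Several tools are borrowed. The complex WKB method is classical~\cite{Fedoryuk}. The flat metric used below was applied to Hermitian transitions by Joye, Kunz, and Pfister~\cite{JKP}, and the reading of WKB exponents as distances appears in Ref.~\cite{KNPS}. Our variational formula is a metric form of the truncated variation~\cite{Lochowski}. The new results are the law for the noisy evolution and its consequences.

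Section~\ref{sec:model} defines the model and the geometry. Section~\ref{sec:transfer} treats state transfer, and Sec.~\ref{sec:sensing} treats sensing. Section~\ref{sec:end} discusses the results and their limits.

\section{Noisy two-level Hamiltonian and parameter trajectory}
\label{sec:model}

\subsection{Noisy two-level Hamiltonian}

After removal of its trace, the Hamiltonian of Ref.~\cite{Wu} is ($\hbar=1$)
\begin{equation}
H(z)=w(z)\sigma_z+g(z)\sigma_x,\qquad w=\frac{\delta-i\gamma}{2},
\end{equation}
with detuning $\delta$, dissipation $\gamma$, coupling $g$, and scaled time $z=t/T$. We allow $w$ and $g$ to be any complex trigonometric polynomials of period 1, and we write $s$ for real values of $z$. The eigenvalues are $\pm E$, where $E^2=q=w^2+g^2$. With $w=E\cos\alpha$ and $g=E\sin\alpha$, the eigenvectors are
\begin{equation}
\phi_+=\begin{pmatrix}\cos\frac\alpha2\\ \sin\frac\alpha2\end{pmatrix},\qquad
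\phi_-=\begin{pmatrix}-\sin\frac\alpha2\\ \cos\frac\alpha2\end{pmatrix}.
\end{equation}
They obey $\phi_m^{\mathsf T}\phi_n=\delta_{mn}$ and $\phi_\pm'=\pm\kappa\phi_\mp$, where $\kappa=(wg'-gw')/(2q)$. Throughout, $q$ has no real zero and $\kappa(0)\ne0$. The normalized populations are
\begin{equation}
P_m=\frac{|\phi_m^{\mathsf T}\Psi|^2}{|\phi_+^{\mathsf T}\Psi|^2+|\phi_-^{\mathsf T}\Psi|^2}.
\end{equation}

The state starts from any fixed vector $v\neq0$ and obeys the It\^o equation
\begin{equation}\label{eq:sde}
i\,d\Psi=H(t/T)\Psi\,dt+\varepsilon\sum_jV_j\Psi\,dB_j,\quad \varepsilon=e^{-aT}.
\end{equation}
The $B_j$ are finitely many independent Brownian motions and the $V_j$ are constant traceless matrices. We take $0<a\le\infty$, where $a=\infty$ means no noise. Since $V_j^2$ is a scalar, the Stratonovich convention gives the same populations. We use two assumptions.

(N) For real $s$, no eigenvector of $H(s)$ is an eigenvector of all the $V_j$. Detuning noise alone satisfies this if $g$ never vanishes. Detuning and coupling noise together always do.

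(G) The complex zeros of $q$ are simple, and $|q|$ is bounded away from zero for large $|\im z|$. This holds for generic coefficients.

Arrows denote convergence in probability. In results that use (G), the period is drawn uniformly from $[R,2R]$ with $R\to\infty$. This discards rare periods at which exponentially large terms may cancel. The letters $c$ and $C$ denote positive constants independent of $T$.

\subsection{Parameter trajectory in complex time}

The noiseless propagator solves $i\partial_zU(z,z_0)=TH(z)U(z,z_0)$. It is entire in $z$, $z_0$ and $T$, and $\det U=1$. It can therefore be computed along any path in the complex plane.

Away from the zeros of $q$, the action $W=\int E\,dz$ is a local coordinate. A piecewise smooth path that avoids these zeros is \emph{level} if $\im W$ is constant on it, and \emph{progressive} if $\im W$ is strictly monotone. A progressive path \emph{amplifies} the eigenstate $m=\pm$ for which $\im(mW)$ increases. The \emph{height} of a path is $\int|\im(E\,dz)|$, and we put
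\begin{equation}\label{eq:d}
d(z_0,z_1)=\inf_{\text{paths}}\int_{z_0}^{z_1}|\im(E\,dz)|.
\end{equation}
This function is symmetric and locally Lipschitz, and it obeys the triangle inequality.

Our main example is the sinusoidal family
\begin{equation}\label{eq:family}
\begin{aligned}
\delta&=\Delta_0\sin\theta,\qquad g=g_0+G_0\cos\theta,\\
\gamma&=\gamma_0+\Gamma_0\sin^2(\theta/2).
\end{aligned}
\end{equation}
Here $\theta=2\pi z$ for counterclockwise (CCW) traversal and $\theta=-2\pi z$ for clockwise (CW) traversal. We take $\Delta_0>0$, $g_0\ge|G_0|$, and $\gamma_0,\Gamma_0\ge0$ not both zero. We also require $2g>\gamma$ at $\theta=0$, so that we may choose $E(0)>0$. The family contains Trajectories 2 and 3 of Ref.~\cite{Wu}.

\section{Effect of the parameter trajectory on state transfer}
\label{sec:transfer}

\subsection{Growth without noise}
\label{sec:clean}

We first record the WKB estimates that we need. Fix a path from $z_0$ to $z_1$ that avoids the zeros of $q$. Measure $W$ from $z_0$ and let $W_1$ be its final value. Writing $\Psi=c_+\phi_++c_-\phi_-$ gives
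\begin{equation}
c_\pm'=\mp iTEc_\pm\pm\kappa c_\mp .
\end{equation}
Gronwall's inequality yields, for every complex $T$,
\begin{equation}\label{eq:gron}
\|U(z_1,z_0)\|\le C\exp\int|\im(TE\,dz)|.
\end{equation}
On a level path, the amplitudes $e^{\pm iTW}c_\pm$ are coupled only through the oscillating terms $\kappa e^{\pm2iTW}$. One integration by parts gives
\begin{equation}\label{eq:level}
U=\sum_me^{-imTW_1}\phi_m(z_1)\phi_m(z_0)^{\mathsf T}+O(1/T).
\end{equation}

Now let the path be progressive and amplify $\phi_+$. Replacing it by short chords in the coordinate $W$, we may assume that $\im W$ grows at a rate bounded below. The variables $(x,y)=e^{iTW}(c_+,c_-)$ obey $x'=\kappa y$ and $y'=2iTEy-\kappa x$. The second equation gives $y=e^{2iTW}y_0+O(X/T)$, where $X=\sup|x|$. The first then gives $X\le C(|x_0|+|y_0|/T)$. After an integration by parts,
\begin{equation*}
x(z_1)=x_0+\frac{i\kappa(z_0)y_0}{2TE(z_0)}+O\Big(\frac{|x_0|}{T}+\frac{|y_0|}{T^2}\Big).
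\end{equation*}
Call $v\ne0$ \emph{admissible} if $\kappa(z_0)\neq0$ or if $v$ is not an eigenvector of $H(z_0)$. Every input is admissible at $z_0=0$. We have shown that
\begin{subequations}\label{eq:prog}
\begin{align}
U&=e^{-iTW_1}\big[\phi_+(z_1)\phi_+(z_0)^{\mathsf T}+O(1/T)\big],\label{eq:progU}\\
Uv&=e^{-iTW_1}b_T\big[\phi_+(z_1)+O(1/T)\big],\label{eq:progv}
\end{align}
\end{subequations}
with $c/T\le|b_T|\le C$ for admissible $v$. Comparison with Eq.~(\ref{eq:gron}) shows that \emph{every progressive path has minimal height}.

Under (G), the metric $|E||dz|$ is complete, so any two points are joined by a shortest path. This path consists of finitely many \emph{legs} that are straight in $W$. Consecutive legs meet at a zero of $q$, with an angle of at least $\pi$ on each side, since otherwise the corner could be cut~\cite{Strebel}. Let $Z_j\neq0$ be the increments of $W$ along the legs.

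\textbf{Result 1.} \emph{Assume (G), and let $z_0\ne z_1$ not be zeros of $q$. For every admissible $v$,}
\begin{equation}\label{eq:clean}
\frac1T\ln\|U(z_1,z_0)v\|\to d(z_0,z_1)=\sum_j|\im Z_j|.
\end{equation}

To prove this, put $h(\zeta)=\sum_j|\im(\zeta Z_j)|$. First replace $H$ by $e^{i\beta}H$, with a real $\beta$ for which no leg is level. At a simple zero the total angle is $3\pi$, and three level rays leave it at intervals of $\pi$. Each side of the shortest path contains at least one ray, so one side contains exactly one. The two sectors next to this ray are mapped by $e^{i\beta}W$ onto an upper and a lower half-disk, with one leg in each. We replace the corner by two short segments through a point of this ray. Doing so at every corner gives a progressive path of height $h(e^{i\beta})$.

Every competing path thus has $\int|\im(e^{i\beta}E\,dz)|\ge h(e^{i\beta})$. Letting $\beta\to0$ gives $d\ge h(1)$, and the shortest path gives equality.

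To obtain the growth rate at $\beta=0$, we use a standard argument on entire functions~\cite{Levin}. Let $F(T)=\ell^{\mathsf T}Uv$, where $\ell^{\mathsf T}\phi_\pm(z_1)\neq0$. Choose a thin sector $S=\{0<\arg\zeta<\beta_0,\ |\zeta|<3\}$ in which no $\im(\zeta Z_j)$ vanishes. There $h$ is linear, so
\begin{equation*}
u_R(\zeta)=R^{-1}\ln|F(R\zeta)|-h(\zeta)
\end{equation*}
is subharmonic. Equation~(\ref{eq:gron}), applied to paths close to the shortest one, gives $\sup_{\bar S}u_R\le o(1)$. Equation~(\ref{eq:progv}) gives $u_R(\zeta_0)\to0$ at a fixed $\zeta_0\in S$. If $\omega$ is harmonic measure seen from $\zeta_0$, then $u_R(\zeta_0)\le\int_{\partial S}u_R\,d\omega$. Hence $\int|u_R|\,d\omega\to0$. The density of $\omega$ is bounded below on $[1,2]$, which proves the lower bound in Eq.~(\ref{eq:clean}).

The upper bound follows from Eq.~(\ref{eq:gron}). It holds without (G), for all large $T$, and uniformly on compact sets:
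\begin{equation}\label{eq:uniform}
\|U(z_1,z_0)\|\le e^{T[d(z_0,z_1)+o(1)]}.
\end{equation}
For uniformity, apply Eq.~(\ref{eq:gron}) on a fine finite net of points, and use $\|U(z,z')\|\le e^{CT|z-z'|}$ to reach the net.

\subsection{Growth with noise}
\label{sec:noise}

A \emph{chain} is a sequence $0=s_0\le s_1\le\dots\le s_k\le1$ with $k\geq0$. We call $s_1,\dots,s_k$ its \emph{kicks}. Define
\begin{equation}\label{eq:Phi}
\Phi_a(z)=\max_{\text{chains}}\Big[\sum_{i=1}^kd(s_{i-1},s_i)+d(s_k,z)-ka\Big],
\end{equation}
and $D_a=\Phi_a(1)$. For $a=\infty$ only $k=0$ is allowed. The sum of heights is bounded, so the maximum is attained. In an optimal chain the $s_i$ are distinct.

\textbf{Result 2.} \emph{Assume (N) and (G). For every input and every fixed $z$ near $1$,}
\begin{equation}\label{eq:main}
\frac1T\ln\|U(z,1)\Psi(T)\|\to\Phi_a(z).
\end{equation}
\emph{If the steps of one optimal chain can be joined by progressive paths, neither (G) nor the random choice of $T$ is needed.}

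Thus the state follows paths of least height through complex time, and it returns to the real axis whenever the gain exceeds the cost $a$ of one interaction with the noise. The proof has three steps.

\emph{Upper bound.} Expand $Y=U(z,1)\Psi(T)=\sum_kY_k$ in iterated It\^o integrals. The terms are orthogonal, and
\begin{multline}\label{eq:chaos}
\mathbb E\|Y_k\|^2=(\varepsilon^2T)^k\sum_{j_1,\dots,j_k}\int_{0<s_1<\dots<s_k<1}\!d^ks\\
\times\|U(z,s_k)V_{j_k}U(s_k,s_{k-1})\cdots V_{j_1}U(s_1,0)v\|^2 .
\end{multline}
This is at most $e^{CT}(C\varepsilon^2T)^k/k!$. Since $a>0$, there is a fixed $K$ for which the terms with $k>K$ have total mean square below $e^{-T}$. They are negligible, because $\Phi_a\ge0$. For $Y_{\le K}=\sum_{k\le K}Y_k$, Eq.~(\ref{eq:uniform}) gives $\mathbb E\|Y_{\le K}\|^2\le e^{2T[\Phi_a+o(1)]}$. Markov's inequality proves the upper bound, without (N) or (G).

\emph{Lower bound in mean square.} Fix $s\in(0,1]$. For $0\le\tau\le1$ let
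\begin{equation*}
V_j(\tau)=U(s,s-\tau/T)\,V_j\,U(s,s-\tau/T)^{-1}.
\end{equation*}
These matrices tend uniformly to $e^{-iH(s)\tau}V_je^{iH(s)\tau}$.

The limiting matrices have no common eigenvector. Indeed, let $\Pi_\pm$ be the spectral projectors of $H(s)$. The functions $1$ and $e^{\pm2iE\tau}$ are linearly independent, so a common eigenvector would be an eigenvector of all $\Pi_+V_j\Pi_-$ and all $\Pi_-V_j\Pi_+$. By (N), each of these two families has a nonzero member. The only eigenvector of the first is $\phi_+$, and that of the second is $\phi_-$, which is a contradiction.

By compactness, for large $T$, all matrices $A$ and vectors $x$ therefore satisfy
\begin{equation}\label{eq:mix}
\|Ax\|^2+\sum_j\int_0^1\|AV_j(\tau)x\|^2d\tau\ge c\|A\|^2\|x\|^2 .
\end{equation}
Take an optimal chain, enlarge $K$ so that $K\geq k$, and set $s_{k+1}=z$. In the sum of Eq.~(\ref{eq:chaos}) over orders, keep only the terms with at most one interaction in each time window $[Ts_i-1,Ts_i]$, $1\le i\le k$, and none elsewhere. Applying Eq.~(\ref{eq:mix}) to the windows, from the last to the first, gives
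\begin{equation*}
\mathbb E\|Y_{\le K}\|^2\ge(c\varepsilon^2)^k\|U(s_1,0)v\|^2\prod_{i=1}^k\|U(s_{i+1},s_i)\|^2 .
\end{equation*}
The right side is $e^{2T[\Phi_a+o(1)]}$, by Result 1 or, for progressive steps, by Eq.~(\ref{eq:prog}).

\emph{Typical realizations.} The Carbery--Wright inequality~\cite{CW} states that a nonzero real polynomial $p$ of degree at most $N$ in independent Gaussian variables obeys
\begin{equation*}
\Pr\big(|p|<\eta\,\mathbb E|p|\big)\le CN\eta^{1/N},
\end{equation*}
where $C$ is absolute and does not depend on the number of variables. For each $T$, the variable $\|Y_{\le K}\|^2$ is an $L^1$ limit of such polynomials with $N=2K$, so it obeys the same bound. Since $K$ is fixed, it falls below its mean by a factor $e^{-cT}$ only with vanishing probability, for every $c>0$. This completes the proof.

\subsection{Output state and noise thresholds}
\label{sec:output}

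The output is read from $\Phi_a$ near $z=1$. Fix a small $\eta>0$, and define two nearby points $z_\pm$ and two margins by
\begin{equation}\label{eq:margin}
m\!\int_1^{z_m}\!E\,dz=-i\eta,\qquad M_m=D_a+\eta-\Phi_a(z_m).
\end{equation}
Since $d(1,z_m)=\eta$, we have $M_m\ge0$. The segment from $1$ to $z_m$ amplifies $\phi_{-m}$, so Eq.~(\ref{eq:progU}) and Result 2 give
\begin{equation*}
\frac{|\phi_{-m}^{\mathsf T}\Psi(T)|}{\|\Psi(T)\|}\le e^{-T[M_m+o(1)]}+\frac CT .
\end{equation*}
Hence, for every input and with probability tending to one,
\begin{equation}\label{eq:select}
M_m>0\quad\Longrightarrow\quad P_m=1-O(T^{-2}).
\end{equation}
We then say that $\phi_m$ is \emph{selected}. This step uses the lower bound of Result 2 only at $z=1$.

There is a simple sufficient test. \emph{The state $\phi_m$ is selected if, for every chain optimal for $D_a$, some path of minimal height from $s_k$ to $1$ ends with a progressive piece that amplifies $\phi_m$.} To see this, leave such a path at a small height $\eta'$ before its end. Follow a level curve to the segment from $1$ to $z_m$, and continue to $z_m$. This gives $d(s_k,z_m)\le d(s_k,1)+\eta-2\eta'$. On the other hand, $M_m=0$ would require a chain optimal for $D_a$ with $d(s_k,z_m)=d(s_k,1)+\eta$.

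The reversed loop $H(1-z)$ has the same chains, read backward. Its output is found by the same test at the start of the first step. When both tests apply, the transfer is chiral exactly if the two ends amplify different eigenstates of $H(0)$.

\textbf{Result 3.} \emph{Assume (N) and (G). Suppose that the level curve through $z=1$ reaches neither $z=0$ nor a zero of $q$. Let $n$ be the number of sign changes of $\im E$ in $(0,1)$. Then $D_a$ is piecewise linear with at most $n$ kinks. At every other $a$ an eigenstate is selected, and it is constant between kinks. For small $a$ it is the state amplified just before $s=1$. For large $a$ it is the state amplified on the last leg of the shortest path from $0$ to $1$.}

The hypothesis is generic, since only countably many straight rays from $z=1$ reach those points. The statement for small $a$ proves the end-point rule of Ref.~\cite{Kumar} in the present regime.

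For the proof, write $D_a=\max_k(L_k-ka)$, where $L_k$ is the largest sum of heights with $k$ kicks. We have $L_k\le L=\int_0^1|\im E|\,ds$. Kicks at the sign changes give progressive steps, so $L_n=L$. Only $k\le n$ can therefore be optimal. There are at most $n$ kinks, and between kinks the optimal chains do not change.

An optimal chain with $k\ge1$ has $d(s_k,1)>0$, since otherwise deleting its last kick would gain $a$. Consider a shortest path from $s_k$ to $1$. By the hypothesis, a level last leg would have to be the whole path. This would force $d(s_k,1)=0$, hence $s_k=0$, which is also excluded. So the last leg amplifies a definite state.

Suppose that two optimal chains have last points $s<s'$ and that their last legs amplify opposite states. Rotate $H$ by a small generic angle $\beta$. The two progressive paths of Sec.~\ref{sec:clean} then join at $z=1$ into one progressive path from $s$ to $s'$. Letting $\beta\to0$ gives $d(s,s')=d(s,1)+d(s',1)$. Adding the kick $s'$ to the first chain changes its value by $2d(s',1)-a$. Deleting it from the second changes that value by at least $a-2d(s',1)$. Neither change can be positive, so
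\begin{equation}\label{eq:threshold}
a=2d(s',1).
\end{equation}
Both modified chains are then optimal. Optimal chains with different $k$ coexist, so $a$ is a kink. Away from kinks the test therefore applies. For small $a$ the optimal chains have $L_k=L$, so the real interval $[s_k,1]$ has minimal height. For large $a$ they have $k=0$. This proves Result 3. Since the condition number of $U$ is $\|U\|^2$, Eq.~(\ref{eq:threshold}) also confirms, at exponential order, the form of the threshold condition proposed in Ref.~\cite{Wang}.

The bound $n$ is attained for every even $n$, by loops with $\nu=0$. Take $g=1$ and $w=1-i\rho\,p(z)$. Here $p$ is a real trigonometric polynomial with $p(0)p'(0)\ne0$ and exactly $n$ zeros in $(0,1)$, all simple. Choose it so that each of its $n+1$ lobes has more than three times the area of the next. For small $\rho$, $W$ is close to $\sqrt2z$ near $[0,1]$, and $\im E=-\rho p/\sqrt2+O(\rho^2)$ has the zeros of $p$. Straight chords in $W$ give $d(s,s')=|\int_s^{s'}\im E|$, and the lobe heights obey $A_i>3A_{i+1}$.

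Now $L_k$ is the maximum of $\int_0^1 e(s)\im E\,ds$ over functions $e=\pm1$ with at most $k$ jumps. The jumps of a maximizer lie at zeros of $p$. Each lobe outweighs all later ones together, so they lie at the first $k$ zeros. Hence
\begin{equation*}
L_k-L_{k-1}=2(A_{k+1}-A_{k+2}+A_{k+3}-\cdots).
\end{equation*}
These numbers are positive and strictly decreasing, so each $k=0,\dots,n$ is optimal on an interval of $a$. The first step always amplifies the same state, whereas the last step alternates with $k$. The transfer is chiral exactly for odd $k$, and chirality switches $n$ times as the noise grows.

\subsection{Symmetric and chiral transfer on sinusoidal trajectories}
\label{sec:phase}

For the family (\ref{eq:family}), $\im q=-\delta\gamma/2$ is negative on $(0,\frac12)$ and positive on $(\frac12,1)$. The loop thus has $|\nu|=1/2$ if $q(\frac12)<0$, and $\nu=0$ if $q(\frac12)>0$. In the second case define
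\begin{equation}\label{eq:LI}
\Lambda=\int_0^{1/2}\!|\im E|\,ds,\qquad I=\int_0^{y_*}\!\sqrt{q(\tfrac12+iy)}\,dy .
\end{equation}
Here $z_*=\frac12+iy_*$ is the first zero of $q$ above $\frac12$, and $I=\infty$ if there is none. We exclude the nongeneric case in which $z_*$ is a double zero.

\textbf{Result 4.} \emph{Assume (N), and let $T\to\infty$ through all values. If $|\nu|=1/2$, the transfer is chiral for every $a$: CCW traversal selects $\phi_+(0)$ and CW traversal selects $\phi_-(0)$. If $\nu=0$, then}
\begin{equation}\label{eq:phase}
D_a=\max\{0,\ 2\Lambda-2I,\ 2\Lambda-a\}.
\end{equation}
\emph{For $I<\Lambda$ or $a<2\Lambda$ the transfer is chiral, with the same outputs. For $I>\Lambda$ and $a>2\Lambda$, both populations return to their initial values in both directions.}

The symmetry $H(-s)=-\sigma_zH(s)^*\sigma_z$~\cite{Hassan,Wang} shows that $\Psi\mapsto\sigma_z\Psi^*$ reverses the traversal. This map preserves (N) and exchanges the two eigenstates of $H(0)$. It therefore suffices to treat the CCW direction.

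If $|\nu|=1/2$, then $\im E<0$ on all of $(0,1)$, so the real axis is progressive. Kicks gain nothing, and the amplified eigenvalue $-E$ ends at $+E(0)$. The test of Sec.~\ref{sec:output} gives the claim.

Now let $\nu=0$. We first locate the zeros of $q=(g+iw)(g-iw)$. Each factor has the form $f=\mu_0+\mu_1\cos\theta+i\mu_2\sin\theta$, with real coefficients and $\mu_0>|\mu_1|$. With $u=e^{-i\theta}$, the product $uf$ is a real polynomial of degree at most two. It is positive at $u=1$ and negative at $u=-1$. Hence it has at most one root with $|u|>1$, and that root is real. The half-strip
\begin{equation*}
Q=\{0\le\re z\le\tfrac12,\ \im z\ge0\}
\end{equation*}
thus contains at most two zeros of $q$. They lie on its vertical sides, where $q$ is real. Also, $|q|$ is bounded away from zero at infinity in $Q$.

The action $W=\int_0^zE\,dz$ is single-valued on $Q$. Along the base, $\re W$ increases and $\im W$ decreases from $0$ to $-\Lambda$. Going up either side, $\im W$ increases until the first zero and is constant while $q\le0$. On the left side, $q\le0$ therefore implies $\im W>0$. On the right side, $q\le0$ implies $W-W(z_*)\ge0$. This follows from $W-W(z_*)\propto(z-z_*)^{3/2}$, whose argument passes from $-\pi/2$ to $-2\pi$ as $z$ goes around $z_*$ inside $Q$.

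For $0<b\le\min(I,\Lambda)$, let $s_b$ be the point of the base with $\im W=b-\Lambda$. Let $z_b$ be the point of the right side, not above $z_*$, with $W=W(\frac12)+ib$. We claim that a level arc through the interior of $Q$ joins $s_b$ to $z_b$.

This is true for small $b$, in the local coordinate at $z=\frac12$. It persists under a small increase of $b<\min(I,\Lambda)$, because the arc meets the boundary transversally. It also persists in a limit of increasing $b$. Indeed, the arcs have bounded length in the metric $|E||dz|$, so a subsequence converges to an arc in $Q$ on which $W$ runs horizontally from $W(s_b)$ to $W(z_b)$. The interior of this arc misses the base, where $\im W$ is strictly monotone. It misses the points of the sides with $q>0$, since a level curve would leave $Q$ there. It misses those with $q\le0$, since they have $\im W>0$ on the left and $\re W\ge\re W(\frac12)$ on the right. This proves the claim.

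The reflection $z\mapsto1-\bar z$ preserves heights. If $I\ge\Lambda$, the arc with $b=\Lambda$ starts at $0$. Together with its mirror image it gives $d(0,1)=0$.

If $I<\Lambda$, the arc with $b=I$ ends at $z_*$. The inverse of $W$ extends to a thin rectangle on top of the image of this arc, reaching slightly past both ends. Beyond $W(z_*)$, the bottom edge of the rectangle corresponds to the right side of $Q$ above $z_*$. Follow the base from $0$ to a point just before $s_I$. Then go straight, in the coordinate $W$, to a point of that edge. This path is progressive, and it arrives transversally at a level part of the right side. Adding its mirror image gives a progressive path from $0$ to $1$, so $d(0,1)=2(\Lambda-I)$.

A chain with $k\ge1$ has value at most $2\Lambda-ka$, with equality for a single kick at $s=\frac12$. This proves Eq.~(\ref{eq:phase}). If $D_a>0$, some optimal chain has progressive steps. Moreover, the last step of every optimal chain has a path of minimal height that ends along the real axis. There $\im E>0$, so $\phi_+(0)$ is selected.

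Finally let $I>\Lambda$ and $a>2\Lambda$. The level curve from $0$ to $1$ avoids the zeros of $q$. Along it $E\,dz>0$, and its tangent is real and positive at both ends, so $E$ returns to $E(0)$. By Eq.~(\ref{eq:level}), $U(1,0)$ multiplies each eigenstate by a phase, up to $O(1/T)$. By Eqs.~(\ref{eq:uniform}) and (\ref{eq:chaos}), the noise terms have mean square at most $e^{2T[2\Lambda-a+o(1)]}+e^{-T}$, which vanishes. This completes the proof.

\emph{Circular loops.} Let $G_0=0$ and $\Gamma_0=2\Delta_0$. Then $x=iw/g_0=x_0-ru$, where $r=\Gamma_0/(4g_0)$ and $x_0=r+\gamma_0/(2g_0)$. The point $z_*$ corresponds to $x=1$, and $dz=i\,dx/[2\pi(x-x_0)]$. Since $I-\Lambda=\im W(z_*)$,
\begin{equation}\label{eq:PV}
I-\Lambda=\frac{g_0}{2\pi}\,\mathrm{PV}\!\int_{x_0-r}^{1}\frac{\sqrt{1-x^2}}{x-x_0}\,dx .
\end{equation}
For $\gamma_0=0$, the principal value equals
\begin{equation}
\sqrt{1-r^2}\,\ln\frac{1+\sqrt{1-r^2}}{r}-1-\frac{\pi r}{2}.
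\end{equation}
This function decreases with $r$ and changes sign between $r=0.360$ and $r=0.361$. Noiseless chirality therefore begins at $\Gamma_0\approx1.44g_0$, whereas the loop reaches the EP only at $\Gamma_0=2g_0$. Between these values the propagator is exponentially large although $\int_0^1\im E\,ds=0$. A noiseless adiabatic formula based on real-time eigenvalues, such as that of Ref.~\cite{Kumar}, does not hold there.

As a check, take small circles close to the EP. Equation~(\ref{eq:PV}) then vanishes at $r/(1-x_0)=p^2-1\approx0.439$, where $p=\coth p$. This agrees with the critical ratio that Gong and Wang~\cite{Gong} found for Floquet states of the Berry--Uzdin model.

\emph{Trajectories of Ref.~\cite{Wu}.} Trajectory 1 has $\Delta_0=0$, so its two traversals are identical and need no theorem. Trajectory 3 has $q(\frac12)<0$ and is chiral for every $a$.

Trajectory 2 has $g=\Gamma_0=0.1$ and $\Delta_0=0.04$, so $q(\frac12)>0$ and $\nu=0$. On the real axis $0.0866\le\re E\le0.103$, and $\int_0^{1/2}|\im q|\,ds=\Delta_0\Gamma_0/(4\pi)$. Using $\im q=2\re E\,\im E$, we get $0.0030<2\Lambda<0.0037$. At $z=\frac12+iy$ with $0\le y\le1/(4\pi)$, one has $0<iw<0.064$, so $I>0.006>\Lambda$. This trajectory is therefore symmetric in the noiseless slow limit. It becomes chiral when $\ln(1/\varepsilon)$ drops below $2\Lambda T$.

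These results settle the two rules of Ref.~\cite{Wu} for the family (\ref{eq:family}) in the slow limit. (i) Encirclement does imply chirality, and noise with $a>0$ does not destroy it. (ii) A vanishing winding number does not imply symmetric transfer, and where symmetric transfer occurs it is destroyed by noise of amplitude $e^{-aT}$ with any $a<2\Lambda$.

\section{Effect of the parameter trajectory on quantum sensing}
\label{sec:sensing}

\subsection{Eigenstate-based susceptibility}

We now set $\varepsilon=0$ and add a signal $\lambda\xi(t)V$ to $H$. The waveform $\xi$ is real with $|\xi|\le1$, and the traceless matrix $V$ satisfies (N) by itself. Write $x\wedge y=\det(x,y)$. The largest slope of a normalized outcome probability at $\lambda=0$ is the speed of the output ray, $\chi=|\Psi\wedge\partial_\lambda\Psi|/\|\Psi\|^2$. Duhamel's formula and $\det U=1$ give
\begin{equation}\label{eq:chi}
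\chi=\frac{\big|\int_0^T\xi(t)\,\Psi(t)\wedge V\Psi(t)\,dt\big|}{\|\Psi(T)\|^2}.
\end{equation}

\textbf{Result 5.} \emph{Under (G), for every input,}
\begin{equation}\label{eq:sens}
\frac1T\ln\sup_\xi\chi\to2\Big[\max_{0\le s\le1}d(0,s)-d(0,1)\Big].
\end{equation}

The denominator of Eq.~(\ref{eq:chi}) is given by Result 1, and Eq.~(\ref{eq:uniform}) bounds the numerator from above. For the lower bound, take a maximizer $s>0$ and put $x=\Psi(Ts)$. At $t=Ts-\tau$ we have $\Psi\wedge V\Psi=x\wedge V(\tau)x$. The limiting matrices $V(\tau)$ have no common eigenvector, so compactness gives $\int_0^1|x\wedge V(\tau)x|\,d\tau\ge c\|x\|^2$. Let $\xi$ be the sign of the real or the imaginary part of $x\wedge V(\tau)x$ on this window, and zero elsewhere. One of these choices recovers at least half of the integral, which proves Eq.~(\ref{eq:sens}).

\subsection{Parameter selectivity and its cost}

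For the family (\ref{eq:family}), the paths of Sec.~\ref{sec:phase} can replace Result 1 in the next two cases, so (G) is not needed. On an encircling loop $d(0,s)$ increases, and the exponent (\ref{eq:sens}) vanishes. On a loop with $\nu=0$ and $I>\Lambda$, we have $d(0,1)=0$ and $\max_sd(0,s)=\Lambda$. A signal of unit duration at mid-loop then gives
\begin{equation}
\chi=e^{2\Lambda T+o(T)}.
\end{equation}

The same loop responds only weakly to a static drift of any loop parameter $X$. For such a drift, the numerator of Eq.~(\ref{eq:chi}) becomes $T|\int_0^1\Psi\wedge(\partial_XH)\Psi\,dz|$. The integrand is entire, so the contour can be moved onto the level curve from $0$ to $1$. There $\Psi$ is bounded by Eq.~(\ref{eq:gron}), and $\|\Psi(T)\|\ge c$ by Eq.~(\ref{eq:level}). Hence $\chi=O(T)$ for drifts in all five parameters at once.

This gain concerns the readout and does not improve the fundamental precision. Its exponent $2\Lambda$ equals the noise threshold in Eq.~(\ref{eq:phase}), so noise in $V$ is amplified equally. In a passive realization the survival probability is of order $\exp(-T\int_0^1\gamma\,ds)$. Since $|\im E|\le\gamma/2$, we have $4\Lambda\le\int_0^1\gamma\,ds$. The product of $\chi^2$ and this probability therefore does not grow exponentially, in line with known limits~\cite{Ding}.

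\section{Discussion and Conclusion}
\label{sec:end}

We have determined how a slow parameter loop acts on a NH two-level system when the Stokes phenomenon and weak noise are both present.

First, the outcome is fixed by the heights $d$ in complex time, through Eq.~(\ref{eq:Phi}). The formula holds for typical noise realizations and for every input. It contains the end-point rule at small $a$ and a shortest-path rule at large $a$. Between these limits there can be as many thresholds as sign changes of $\im E$, so a single critical period does not describe a general loop.

Second, the sinusoidal loops that avoid the EP have the phase boundaries $I=\Lambda$ and $\ln(1/\varepsilon)=2\Lambda T$. For small circles the second reduces to the corresponding formula of Ref.~\cite{Pappas}. The first marks where that formula stops describing the onset of chirality, because beyond it no noise is needed.

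Third, the same heights give the exponent of the susceptibility. Within the sinusoidal family, the symmetric loops combine exponential gain with a weak response to drift, and the encircling loops have no exponential gain.

The results are asymptotic at fixed $a>0$, and they do not give the shape of the crossover at finite $T$. Where both margins $M_\pm$ vanish, the exponents alone do not determine the populations. Loops that violate (G), such as circles centered exactly on an EP, are covered only when an optimal chain has progressive steps. Extending the formula to these cases, to colored noise and to more than two levels remains open.

\section*{Data availability}

This work is analytical, and no data were generated.

\end{document}
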